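\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\w}{\omega}
\newcommand{\cc}{\mathfrak c}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\res}{{\restriction}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\Lim}{\operatorname{Lim}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\begin{document}

\title[Collectionwise normality of manifolds]{Large Cardinals Are Needed
to Make All Normal Manifolds Collectionwise Normal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F.\ D.\ Tall asked whether the statement that every normal manifold is
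collectionwise normal can be shown consistent without large cardinals.
A weakly compact cardinal was known to suffice, and M.\ E.\ Rudin had
obtained a counterexample from $\diamondsuit^+$. We show that the answer
is no: there are counterexamples in all dimensions $n\ge 3$ unless there
is an inaccessible cardinal in $L$. They also exist under CH.
\end{abstract}

\maketitle

\renewcommand{\thefootnote}{}
\footnote{2020 Math.\ Subj.\ Class.\ Primary 54A35, 54D15, 03E35;
Secondary 03E05, 03E45, 03E55, 57N99.}
\footnote{Key words and phrases: non-metrizable manifold, collectionwise
normal, elementary submodel, square sequence, walks on ordinals, covering
theorem.}

\section{Tall's Manifold Problem}

A \emph{manifold} in this paper is a locally Euclidean Hausdorff space. A
space is \emph{collectionwise normal} if the members of every discrete
family of closed sets have pairwise disjoint open neighborhoods. Nyikos
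\cite{Nyikos} proved that it is consistent, relative to a strongly compact
cardinal, that all normal first countable spaces are collectionwise
normal. Fleissner \cite{Fleissner1,Fleissner2} proved that this statement
contradicts CH and requires an inner model with a measurable cardinal.

His lower bound does not apply to manifolds. For these, Nyikos observed
that a weakly compact cardinal is enough (see \cite{Tall1990}), and for
perfectly normal manifolds no large cardinal is needed \cite{Tall1982}. In
the other direction, Daniels and Gruenhage \cite{DG} constructed a locally
compact counterexample from $\diamondsuit^*$, and Rudin \cite{Rudin}
constructed a manifold counterexample from $\diamondsuit^+$. Both
principles can be made to fail without large cardinals. Tall
\cite{Tall1990} asked whether it is consistent, without large cardinals,
that normal manifolds are collectionwise normal. We prove that it is not.

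\begin{theorem}\label{main}
If every normal manifold is collectionwise normal, then some cardinal
$\le\cc$ is either weakly inaccessible or Mahlo in $L$. In particular,
there is an inaccessible cardinal in $L$.
\end{theorem}

The same construction reduces Rudin's hypothesis to CH.

\begin{theorem}\label{CH}
CH implies that for each $n\ge3$ there is a connected normal smooth
$n$-manifold that is not collectionwise normal.
\end{theorem}

We derive both theorems from one combinatorial statement. Let $\Sigma_m$
be the set of strictly increasing sequences of $m$ countable ordinals, let
$\Sigma=\bigcup_{m\ge1}\Sigma_m$, and let $F$ be the set of strictly
increasing $\w$-sequences of countable ordinals. A \emph{coloring} is a
function $g:\Sigma_\ell\to2$, where $\ell\ge1$. We call $\ell=\ell(g)$ its
\emph{length}.

\begin{definition}\label{link}
Suppose we are given a function $d:[\w_1]^2\to\w$, a set $\N$, and, for
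each pair $p=(\sigma,N)\in\Sigma\times\N$, a set $A(p)=A(\sigma,N)$ of
colorings of length at most $|\sigma|$. Write $\sigma_p=\sigma$. The set
$\{p,q\}$ is a \textbf{link} if $\sigma=\sigma_p$ and $\tau=\sigma_q$ have
the same length $m$ and, possibly after interchanging $p$ and $q$,
\begin{enumerate}
\item[(a)] $\sigma(0)<\tau(0)<\sigma(1)<\tau(1)<\dots<\sigma(m-1)<\tau(m-1)$,
\item[(b)] $d(\sigma(0),\tau(0))>2m$,
\item[(c)] $g(\sigma\res\ell(g))=g(\tau\res\ell(g))$ for all
$g\in A(p)\cap A(q)$.
\end{enumerate}
\end{definition}

\begin{quotation}
\textbf{$\mathbf{LS}$ is the statement:} There are $d$, $\N$ and $A$ as
above such that $\N$ is a partial order of size at most $\cc$ in which
every countable set has an upper bound, and
\begin{enumerate}
\item[(L1)] $d(\alpha,\alpha')\le d(\alpha,\beta)+d(\alpha',\beta)$
whenever $\alpha<\alpha'<\beta$;
\item[(L2)] for $f\in F$ and $N\in\N$, the sets $A(f\res m,N)$ increase
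with $m$, and every coloring belongs to one of them;
\item[(L3)] for $f\in F$, $N\le N'$ and $m\ge1$, there is an $m'$ with
$A(f\res m,N')\subset A(f\res m',N)$;
\item[(L4)] for every $k:F\times\N\to\w$ there is a link of the form
$\{(f\res m,N),(f'\res m,N')\}$ with $m\ge k(f,N)$ and $m\ge k(f',N')$.
\end{enumerate}
\end{quotation}

\begin{theorem}\label{manifold}
$\mathbf{LS}$ implies that for each $n\ge3$ there is a connected normal
smooth $n$-manifold that is not collectionwise normal.
\end{theorem}

We prove Theorem \ref{manifold} in this section. In \S2 and \S3 we obtain
two principles, $\mathbf G$ and $\mathbf B$, from CH and from the absence
of large cardinals. In \S4 we show that together they imply $\mathbf{LS}$.

Several of the ideas have a history. The interlaced sequences of
Definition \ref{link}, which go back to Navy, are taken from Fleissner's
CH construction \cite{Fleissner1,Fleissner2}. So are the uses of a closed
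unbounded set and of Ramsey's theorem in \S4. Adding a common limit point
to each pair of countable sets with $\cc$ common limits in a coarser sense
is van Douwen's version \cite{vD} of the Kunen line \cite{JKR}. Rudin and
Zenor \cite{RZ} were the model for adding such points to a manifold by
attaching charts at infinity. The walks in \S2 are Todorcevic's
\cite{Walks}. The new difficulty is that a connected manifold has only
$\cc$ points, while normality must hold for all $2^{\aleph_1}$ colorings,
whatever the value of $\cc$.

\subsection{the pages}

Assume $\mathbf{LS}$ and fix $n\ge3$. For $u\in\Sigma\cup F$, let
$\hat u\in\ell_1(\Sigma)$ have value $2^{-l}$ at $u\res l$ for each finite
$l$ with $1\le l\le|u|$, and value $0$ elsewhere. If $u\neq v$ have
exactly $k$ initial terms in common, then
$2^{-k-1}\le\|\hat u-\hat v\|\le2^{1-k}$. Hence the \emph{cones}
$[\nu]=\{\hat u:u\supseteq\nu\}$, $\nu\in\Sigma_\ell$, are closed, have
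diameter at most $2^{1-\ell}$, and are at mutual distance at least
$2^{-\ell}$. Also, if $|\sigma_j|\to\infty$ and $\hat\sigma_j$ converges,
then the limit is $\hat f$ for some $f\in F$, and each $f\res m$ is
extended by almost all $\sigma_j$.

For $i<\w_1$ let $S_i$ consist of the $s\in\ell_1(\Sigma)$ with
$s(\langle i\rangle)=1/2$ and $s(\langle j\rangle)=0$ for $j\ne i$. These
sets are closed, convex and at mutual distance at least $1$, and
$\hat u\in S_{u(0)}$. Put $S=\bigcup_iS_i$. Let $P=S\times\R^{n-1}$ with
the sum metric, which is complete.

A \emph{page} is a copy of $(0,1)\times\R^{n-1}$, with coordinates
$(t,x)$. We take a page for each link $\{p,q\}$. It has two \emph{sides},
$p$ and $q$, with \emph{base points} $\hat\sigma_p$ and $\hat\sigma_q$,
and we put $t_p=t$ and $t_q=1-t$. We also take a \emph{plain} page for
each $s\in S$. It has just one side $p$, with base point $s$ and $t_p=t$.
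Let $W$ be the topological sum of the pages, so that $|W|=\cc$.

For $p\in\Sigma\times\N$ and $N\in\N$, let $\alpha_N(p)=2^{-k}$, where
$k\le|\sigma_p|$ is largest with $A(\sigma_p\res k,N)\subset A(p)$. Here
$A(\emptyset,N)=\emptyset$. A point $(t,x)$ of a page has one
\emph{reading} for each side $p$ of that page. The \emph{location} of the
reading is $(s,x)\in P$, where $s$ is the base point of $p$. Its
\emph{$N$-height} is $t_p$ if the page is plain, and otherwise is
\[
 \min\bigl\{\,t_p,\ \max(t_p-\tfrac12,0)+\alpha_N(p)\,\bigr\}.
\]
Thus a point with $t=1/2$ can have small height on both sides. Define
$\delta:W\to(0,1)$ by $\delta=\min\{t,1-t,2^{-m}\}$, where $m=|\sigma_p|$
on the page of a link $\{p,q\}$ and $m=0$ on a plain page. Then $\delta$
is continuous, and all heights of $z$ are at least $\delta(z)$.

The manifold will consist of $W$ and of further points, called
\emph{singular}. Each singular point $z$ is assigned a point $\pi(z)\in P$
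when it is added. It has a single reading, with location $\pi(z)$ and all
heights $0$. For any point $z$, let $x(z)\in\R^{n-1}$ be the second
coordinate of its locations.

For $b\in P$, let $V_N(b,\varepsilon)$ be the set of points having a
reading for which the distance from the location to $b$, plus the
$N$-height, is less than $\varepsilon$. A sequence \emph{$N$-converges} to
$b$ if it is eventually in each $V_N(b,\varepsilon)$. Let $\Lim(D)$ be the
set of $b\in P$ such that, for some $N$, some sequence from $D$
$N$-converges to $b$. Constant sequences are allowed, so
$\pi(z)\in\Lim(D)$ for singular $z\in D$.

\begin{lemma}\label{monotone}
If $N\le N'$, then a sequence that $N$-converges to $b$ also
$N'$-converges to $b$. Every set $\Lim(D)$ is closed in $P$.
\end{lemma}

\begin{proof}
For the first statement we need only consider readings on sides $p_j$ of
links with $\alpha_N(p_j)\to0$. Then $|\sigma_{p_j}|\to\infty$, so
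$\hat\sigma_{p_j}\to\hat f$ for some $f\in F$. Given $m$, take $m'$ from
(L3). For large $j$ we have
$A(f\res m,N')\subset A(f\res m',N)\subset A(p_j)$, and so
$\alpha_{N'}(p_j)\le2^{-m}$.

Now let $b_j\in\Lim(D)$ converge to $b$. By the first statement, a single
$N$ witnesses this for all the $b_j$. Points $z_j\in D\cap V_N(b_j,1/j)$
then $N$-converge to $b$.
\end{proof}

\subsection{the manifold}

We use the following standard fact.

\begin{quotation}
\textit{Let $O$ be a second countable smooth $n$-manifold, $n\ge3$, and
let $\{G_j:j<\w\}$ be a locally finite family of open subsets. Let
$\gamma_j:[0,\infty)\to O$ be proper continuous maps with distinct initial
points and with $\ran\gamma_j\subset G_j$. Then there are pairwise
disjoint closed sets $T_j\subset G_j$, each a smooth submanifold
diffeomorphic to $\R^{n-1}\times[0,\infty)$, with $\gamma_j(0)$ in the
interior of $T_j$.}
\end{quotation}

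Indeed, since $n\ge3$, the union of the $\gamma_j$ can be approximated by
a proper smooth embedding with the same initial points. The $T_j$ are then
found inside a thin tubular neighborhood. See
\cite[Chapters 2 and 4]{Hirsch}.

\begin{lemma}\label{construction}
There are a smooth $n$-manifold $M$, containing $W$ as a dense open
submanifold, and a map $\pi:M\setminus W\to P$ with the following
properties, where $K_i=\pi^{-1}(S_i\times\R^{n-1})$.
\begin{enumerate}
\item[(M1)] Each point has an open neighborhood $O$ and an $N\in\N$ such
that every sequence converging to a singular point $z\in O$ also
$N$-converges to $\pi(z)$.
\item[(M2)] For each $r\in\R^{n-1}$, the singular points $z$ with $x(z)=r$
form a second countable subspace.
\item[(M3)] Suppose $D,D'\subset M$ are countable, $i<\w_1$, and there are
$\cc$ many $r$ such that $\Lim(D)\cap\Lim(D')$ meets $S_i\times\{r\}$.
Then $\overline D\cap\overline{D'}\cap K_i\ne\emptyset$.
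\end{enumerate}
\end{lemma}

\begin{proof}
First note two consequences of (M1). The maps $\pi$ and $x$ are
continuous. For $O$ and $N$ as in (M1), each set
$V_N(b,\varepsilon)\cap O$ is open.

We build an increasing chain of manifolds $M_\xi$, $\xi\le\cc$. Each
satisfies (M1), has $W$ as a dense subset, and is open in the later ones.
We start with $M_0=W$, take unions at limits, and let $M=M_\cc$. At stage
$\xi$ we add at most one chart, and its new points all have the same value
$r_\xi$ of $x$. The $r_\xi$ will be distinct, which gives (M2).

Take all points from a fixed set of size $\cc$. List the triples
$(D,D',i)$, with $D$ and $D'$ countable subsets of this set, so that each
occurs cofinally often. At stage $\xi$ we do nothing unless the listed
triple has $D\cup D'\subset M_\xi$ and satisfies the hypothesis of (M3).
If it does, we add a point of $\overline D\cap\overline{D'}\cap K_i$.
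Since $\cf\cc>\w$, this gives (M3).

Choose $b=(s,r)\in\Lim(D)\cap\Lim(D')$ with $s\in S_i$ and with $r=r_\xi$
not used before. So no singular point of $M_\xi$ has $x$-value $r$. A
sequence that $N$-converges to $b$ therefore takes each value finitely
often. By Lemma \ref{monotone}, we can choose distinct points $z_k$,
alternately from $D$ and $D'$, a second countable open set
$O\subset M_\xi$ containing them, and an $N$, such that $(z_k)$
$N$-converges to $b$ and $O,N$ are as in (M1). Adding countably many pages
to $O$ preserves this, and we add each page used below. We may assume that
$z_k\in V_N(b,\varepsilon_k)$, where $1>\varepsilon_k\to0$.

Since $W$ is dense, there is a path in $V_N(b,\varepsilon_k)\cap O$ from
$z_k$ to a point of a page. Let $p$ be a side witnessing that this point
is in $V_N(b,\varepsilon_k)$, and let $s_k$ be its base point. Then
$\|s_k-s\|<\varepsilon_k$, so $s_k\in S_i$. Continue the path in a
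straight line towards $t_p=0$, $x=r$. Neither the height nor the distance
from the location to $b$ increases along this line. We obtain a ray
$\gamma_k$ that starts at $z_k$ and lies in
$V_N((s_k,r),2\varepsilon_k)$.

Let $\Gamma\subset\R$ be the middle-thirds Cantor set. Call the components
of $\R\setminus\Gamma$ \emph{gaps}, and let
$I_k=(3^{-k-1},2\cdot3^{-k-1})$. There is a continuous $\psi:\R\to S_i$
that is constant on each gap, with $\psi(0)=s$ and $\psi=s_k$ on $I_k$:
compose the Cantor function with a polygonal path through the $s_k$. For a
gap $I$ put $b_I=(\psi(I),r)$.

To $I_k$ assign the ray $\gamma_k$. To any other gap $I$ assign a short
ray $\{(t,r):0<t\le t_I\}$ in the plain page with base point $\psi(I)$. We
can arrange that all the rays have distinct initial points, and that the
ray of $I$ lies in $V_N(b_I,\varepsilon_I)$, where $\varepsilon_I\to0$
along an enumeration of the gaps. Choose an open neighborhood
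$G_I\subset O\cap V_N(b_I,\varepsilon_I)$ of this ray that is contained in
the union of a compact subset of $O$ and a set
\[
 \{(t,x):0<t_p\le t^*,\ |x-r|\le Ct_p\}
\]
in the page where the ray ends. Here $t^*<1$ and $C$ are constants. The
displayed set is closed in $M_\xi$, because a limit point outside the page
would be singular with $x$-value $r$.

The family of the $G_I$ is locally finite in $M_\xi$. For suppose that
points $w_j$, taken from distinct members, converge to $w$. Then $x(w)=r$,
so $w\in W$. Hence $\delta(w_j)\to\delta(w)>0$, although heights of the
$w_j$ tend to $0$.

The fact quoted above now gives disjoint sets $T_I\subset G_I$. They are
closed in $M_\xi$, and a sequence in $T_I$ that leaves every compact
subset of $T_I$ must $N$-converge to $b_I$. Identify $T_I$ smoothly with
$I\times\R^{n-2}\times[0,\infty)$, in such a way that $z_k\in T_{I_k}$
becomes $(u_k,0,1)$ for some $u_k\in I_k$. Form $M_{\xi+1}$ by attaching
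the chart $\R\times\R^{n-2}\times(0,\infty)$ to $M_\xi$ along the
interiors of the $T_I$. The new points are the $(u,y,v)$ with
$u\in\Gamma$, and we put $\pi(u,y,v)=(\psi(u),r)$.

To see that $M_{\xi+1}$ is Hausdorff, suppose that a sequence converges
both to a new point and to some $z\in M_\xi$. It is eventually in a single
$T_I$, and $z\in T_I$. So its first coordinates converge to a point of
$I$, whereas a new point has first coordinate in $\Gamma$. This is a
contradiction.

We check (M1) for the new chart and $N$. Its old singular points lie in
$O$. Suppose $w_j\to w=(u,y,v)$ with $u\in\Gamma$. Passing to
subsequences, we have three cases.
\begin{itemize}
\item If the $w_j$ are new, then $\pi(w_j)\to\pi(w)$ by the continuity of
$\psi$.
\item If they lie in distinct sets $T_I$, then they $N$-converge to
$\pi(w)$, since $T_I\subset V_N(b_I,\varepsilon_I)$ and $\psi$ is
continuous.
\item If they lie in a single $T_I$, then $u$ is an endpoint of $I$ and
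they leave every compact subset of $T_I$. So they $N$-converge to
$b_I=\pi(w)$.
\end{itemize}
The set $W$ remains dense because the gaps are dense in $\R$. Finally,
$z_k\to(0,0,1)\in K_i$.
\end{proof}

Fix such an $M$. The next lemma is where condition (c) on links is used.

\begin{lemma}\label{urysohn}
If $Q,Q'\subset S$ are closed sets at positive distance, then there is a
continuous $h:M\to[0,1]$ that is $0$ on $\pi^{-1}(Q\times\R^{n-1})$ and
$1$ on $\pi^{-1}(Q'\times\R^{n-1})$.
\end{lemma}

\begin{proof}
Choose $\ell$ so large that no cone $[\nu]$, $\nu\in\Sigma_\ell$, meets
both sets. Define a coloring $g$ on $\Sigma_\ell$ by letting $g(\nu)=0$
exactly when $[\nu]$ meets $Q$. There is a continuous $\varphi:S\to[0,1]$
that is $0$ on $Q$, is $1$ on $Q'$, and is $g(\nu)$ on each $[\nu]$.

Put $h(z)=\varphi(s)$ if $z$ is singular with $\pi(z)=(s,r)$, or if $z$ is
in the plain page with base point $s$. On the page of a link, let $h$ be a
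continuous function of $t$ such that, for each side $p$,
\begin{itemize}
\item $h=\varphi(\hat\sigma_p)$ where $t_p\le1/8$, and
\item if $g\in A(p)$, then $h=\varphi(\hat\sigma_p)$ where $t_p\le3/4$.
\end{itemize}
These requirements are compatible. Indeed, if $g\in A(p)\cap A(q)$, then
$\varphi(\hat\sigma_p)=\varphi(\hat\sigma_q)$ by (c).

Let $z_j$ converge to a singular point $z$ with $\pi(z)=(s,r)$. By (M1),
for some $N$ there are readings of the $z_j$ with locations
$(s_j,x_j)\to(s,r)$ and with $N$-heights tending to $0$. It suffices to
show that $h(z_j)=\varphi(s_j)$ for large $j$. This is clear unless,
infinitely often, the reading is on a side $p_j$ of a link with
$t_{p_j}>1/8$. Along those $j$ we have $\alpha_N(p_j)\to0$, so $s=\hat f$
for some $f\in F$. By (L2), for large such $j$ we have $g\in A(p_j)$, and
also $t_{p_j}\le3/4$. So again $h(z_j)=\varphi(s_j)$.
\end{proof}

\begin{lemma}\label{normal}
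$M$ is normal.
\end{lemma}

\begin{proof}
Let $H$ and $H'$ be disjoint closed sets. Call an open set \emph{good} if
its closure misses $H'$. By symmetry and the usual criterion for
normality, it is enough to cover $H$ by countably many good sets. We treat
three kinds of points.

\begin{claim}
Countably many good sets cover $H\cap W$.
\end{claim}

Proof of Claim 1: By (M1), the sets $W_k=\{z\in W:\delta(z)\ge1/k\}$ are
closed in $M$. Since $W$ is metrizable, $H\cap W_k$ has an open
neighborhood whose closure in $W$ lies in $W_{k+1}\setminus H'$. This
neighborhood is good.

\begin{claim}
Countably many good sets cover the singular points $z$ with
$\pi(z)\notin\Lim(H')$.
\end{claim}

Proof of Claim 2: Give each page the sum metric. Let $G$ be the union of
the open balls of radius $\delta(w)/2$ about the points $w\in H'\cap W$.
Heights are $1$-Lipschitz functions of $t$, and those of $w$ are at least
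$\delta(w)$. So if a point of the ball about $w$ is in
$V_N(b,\varepsilon)$, then $w\in V_N(b,3\varepsilon)$. Hence
$\Lim(G)\subset\Lim(H')$. By (M1), every singular $z\in\overline G$ has
$\pi(z)\in\Lim(H')$.

For a rational open ball $B\subset\R^{n-1}$ and $l\ge1$, put
\[
 Q'=\{s\in S:(\{s\}\times\overline B)\cap\Lim(H')\ne\emptyset\},\qquad
 Q=\{s\in S:\dist(s,Q')\ge1/l\}.
\]
These sets are closed. Take $h$ from Lemma \ref{urysohn}, and let
\[
 U=\{z\in M:h(z)<1/2,\ x(z)\in B\}\setminus\overline G .
\]
The closure of $U$ misses $G\supset H'\cap W$. A singular point of $H'$
with $x$-value in $\overline B$ has $h$-value $1$, so it is not in the
closure of $U$ either. Thus $U$ is good, and it contains
$\pi^{-1}(Q\times B)$. Since $\Lim(H')$ is closed, the countably many sets
$Q\times B$ cover its complement.

\begin{claim}
Let $E=\Lim(H)\cap\Lim(H')$. Countably many good sets cover
$H\cap\pi^{-1}(E)$.
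\end{claim}

Proof of Claim 3: Every nonempty closed subset of $E$ has a nonempty
relatively open subset on which the second coordinate is constant.
Otherwise, by completeness, there is a Cantor set inside some
$E\cap(S_i\times\R^{n-1})$ on which the second coordinate is one-to-one.
Being separable, it lies in $\Lim(D)\cap\Lim(D')$ for some countable
$D\subset H$ and $D'\subset H'$. This contradicts (M3).

So $E$ is covered by a well-ordered family of open sets $O_\zeta\subset P$
such that the second coordinate is constant on each
$E\cap O_\zeta\setminus\bigcup_{\eta<\zeta}O_\eta$. For $l\ge1$ put
\[
 E_{\zeta,l}=\Bigl\{b\in E\setminus\bigcup_{\eta<\zeta}O_\eta:
 \dist(b,P\setminus O_\zeta)\ge1/l\Bigr\}.
\]
These sets cover $E$. Fix $l$. The sets $E_{\zeta,l}$ are at mutual
distance at least $1/l$, and by (M2) each
$H_\zeta=H\cap\pi^{-1}(E_{\zeta,l})$ is second countable. It suffices to
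cover $\bigcup_\zeta H_\zeta$ by countably many good sets.

Let $F_0$ be the set of $f\in F$ such that $\hat f$ is the first
coordinate of a point of some $\pi(H_\zeta)$. Choose $\ell$ with
$2^{1-\ell}<1/(2l)$. For $\nu\in\Sigma_\ell$, only countably many
$E_{\zeta,l}$ meet $[\nu]\times\R^{n-1}$. Hence the members of $F_0$ that
extend $\nu$ use only countably many ordinals. So there is a closed
unbounded $C\subset\w_1$ such that
\[
 f\in F_0\ \text{ and }\ f(\ell-1)<\beta\in C
 \quad\text{imply}\quad\sup\ran f<\beta .
\]
For $f\in F_0$, let $\beta(f)$ be the least element of $C$ above
$f(\ell-1)$.

Let $z\in H_\zeta$ and $\pi(z)=(s,r)$. Choose a positive
$\varepsilon_z<\min\{1/8,1/(4l)\}$ so small that
\begin{enumerate}
\item[$(*)$] if $\sigma\in\Sigma$ and
$\|\hat\sigma-s\|+2^{-|\sigma|}<\varepsilon_z$, then $s=\hat f$ for some
$f\in F_0$, and $\sigma$ extends $f\res(\ell+2+d(f(0),\beta(f)))$.
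\end{enumerate}
By (M1), $z$ has a good neighborhood
$G_z\subset V_{N_z}(\pi(z),\varepsilon_z)$ for some $N_z$. Countably many
of these neighborhoods cover $H_\zeta$. So it suffices to show that,
whenever one point $z$ is selected from each nonempty $H_\zeta$, the
corresponding sets $G_z$ form a locally finite family. The union of such a
family is good.

Suppose not. Then there are points $w_j\in G_{z_j}$, with the $z_j$ taken
from distinct $H_\zeta$, that converge to some $w$. Take readings
witnessing $w_j\in V_{N_{z_j}}(\pi(z_j),\varepsilon_{z_j})$, and call them
the first readings. Their locations are at mutual distance more than
$1/(2l)$. Since a page has at most two sides, it follows that
$w\notin W$.

By (M1), for some $N$ the $w_j$ also have readings whose locations
converge to $\pi(w)$ and whose $N$-heights tend to $0$. For large $j$
these differ from the first readings. So $w_j$ is in the page of a link
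$\{p_j,q_j\}$, with the first reading on side $p_j$ and the second on side
$q_j$. Both heights are less than $1/8$. Therefore $t_{p_j},t_{q_j}<5/8$,
and hence $t_{p_j},t_{q_j}>3/8$. So both heights are given by the term
involving $\alpha$.

It follows that $m_j=|\sigma_{q_j}|\to\infty$ and that
$\hat\sigma_{q_j}\to\hat f$ for some $f\in F$. It also follows that $(*)$
applies to $z_j$ and $\sigma_{p_j}$. This gives $f_j\in F_0$ with
$\sigma_{p_j}\supset f_j\res(\ell+2)$ and $d(f_j(0),\beta(f_j))\le m_j$.
For large $j$, condition (a) yields
$f_j(\ell-1)<f(\ell)<f_j(\ell+1)$. Therefore $\beta(f_j)$ is the least
element $\beta$ of $C$ above $f(\ell)$, which does not depend on $j$. By
(b) and (L1),
\[
 2m_j<d(f(0),f_j(0))\le d(f(0),\beta)+m_j .
\]
This is false for large $j$. Claim 3 and the lemma are proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{manifold}]
The set of singular points is closed and $\pi$ is continuous. So
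$\{K_i:i<\w_1\}$ is a discrete family of closed sets. Suppose there are
pairwise disjoint open sets $U_i\supset K_i$.

For a side $p$ of the page of a link, let $X_p$ be the closed set of those
$x\in[0,1]^{n-1}$ for which the point $(1/2,x)$ of that page is not in
$U_{\sigma_p(0)}$. Call the side \emph{bad} if $X_p$ has Lebesgue measure
at least $1/2$. For a link $\{p,q\}$ we have $\sigma_p(0)\ne\sigma_q(0)$,
so $X_p\cup X_q=[0,1]^{n-1}$. Thus every link has a bad side.

We claim that for each $f\in F$ and $N\in\N$ there is a $k=k(f,N)$ such
that no bad side $p$ satisfies both $\sigma_p\supset f\res k$ and
$A(p)\supset A(f\res k,N)$. Otherwise, choose such a bad side $p_k$ for
every $k$. Let $D_k$ be a countable dense subset of
$\{1/2\}\times X_{p_k}$ in the corresponding page, and let
$D=\bigcup_kD_k$. On side $p_k$, the points of $D_k$ have $N$-height at
most $2^{-k}$. Hence $(\hat f,r)\in\Lim(D)$ whenever $r$ is in infinitely
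many $X_{p_k}$. The set of such $r$ has measure at least $1/2$, and so has
size $\cc$. By (M3), $\overline D$ meets $K_{f(0)}$. But $D$ is disjoint
from $U_{f(0)}$. This proves the claim.

Apply (L4) to the function $k$. By (L2), neither side of the resulting
link is bad, which is a contradiction. So $M$ is not collectionwise
normal. It is the topological sum of its components, so one of them is the
required manifold.
\end{proof}

\section{on $\mathbf G$}

Fix a large regular $\theta$ and a well-ordering $<^*$ of $H(\theta)$.
Write $\Hull(X)$ for the Skolem hull of $X$ in $(H(\theta),\in,<^*)$. Let
$\mathfrak A=\Hull(\cc)$. It has size $\cc$ and includes $H(\w_1)$.

From now on, $\N$ is the set of countable elementary submodels of
$(\mathfrak A,\in,<^*)$, ordered by inclusion. It has size $\cc$ and is
closed and unbounded in $[\mathfrak A]^{\aleph_0}$. Fix an enumeration of
each $N\in\N$ in type $\w$. The index of an element in this enumeration is
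its \emph{position in $N$}. Square sequences and cofinal sequences are
always taken to be $<^*$-least.

\begin{quotation}
\textbf{$\mathbf G$ is the statement:} There are functions $e_N:\cc\to\w$,
for $N\in\N$, such that for every $k<\w$:
\begin{enumerate}
\item[(G1)] if $N\subset N'$, then $e_N$ is bounded on
$\{\xi:e_{N'}(\xi)\le k\}$;
\item[(G2)] if $Z,Z'\subset\N$ are stationary, then there are $N\in Z$ and
$N'\in Z'$ such that every $\xi$ with $e_N(\xi)\le k$ and
$e_{N'}(\xi)\le k$ is in $N\cap N'$.
\end{enumerate}
\end{quotation}

We first recall, with proofs, some facts about walks from \cite{Walks}.
Let $\kappa=\mu^+$, and let $\langle C_\beta:\beta<\kappa\rangle$ be a
$\square_\mu$-sequence. Thus $C_{\beta+1}=\{\beta\}$. For limit $\beta$,
the set $C_\beta$ is closed and unbounded in $\beta$ and has order type at
most $\mu$, and $C_\gamma=C_\beta\cap\gamma$ for each limit point
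$\gamma<\beta$ of $C_\beta$. Such a sequence always exists for $\mu=\w$.
Put $\rho_0(\beta,\beta)=\emptyset$ and, for $\xi<\beta$,
\[
 \rho_0(\xi,\beta)=\langle\otp(C_\beta\cap\xi)\rangle^\frown
 \rho_0(\xi,\min(C_\beta\setminus\xi)).
\]
This is a finite sequence of ordinals less than $\mu$, and together with
$\beta$ it determines $\xi$. Its length is denoted $\rho_2(\xi,\beta)$.

\begin{lemma}\label{coherence}
For $\alpha,\beta<\kappa$ there is a finite set $\Phi$ of finite sequences
such that, for each $\xi\le\min(\alpha,\beta)$, there are $v,v'\in\Phi$
and a sequence $u$ with $\rho_0(\xi,\alpha)=v^\frown u$ and
$\rho_0(\xi,\beta)={v'}^\frown u$.
\end{lemma}

\begin{proof}
We use induction on $\max(\alpha,\beta)$, and may assume $\alpha<\beta$.
Let $\gamma$ be the largest limit point of $C_\beta$ that is at most
$\alpha$, or $0$ if there is none. For $\xi<\gamma$ we have
$\rho_0(\xi,\beta)=\rho_0(\xi,\gamma)$, and we use the hypothesis for
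$\alpha$ and $\gamma$. For $\gamma\le\xi\le\alpha$, the ordinal
$\eta=\min(C_\beta\setminus\xi)$ takes only finitely many values, and it
determines the first entry of $\rho_0(\xi,\beta)$. We use the hypothesis
for $\alpha$ and each such $\eta$.
\end{proof}

So we can define a symmetric function into $\w$ by
\[
 d_\kappa(\alpha,\beta)=\sup\{|\rho_2(\xi,\alpha)-\rho_2(\xi,\beta)|:
 \xi\le\min(\alpha,\beta)\}.
\]
For $\alpha\le\beta\le\gamma$ it is immediate that
$d_\kappa(\alpha,\beta)\ge\rho_2(\alpha,\beta)$ and that
\begin{equation}\label{triangle}
 d_\kappa(\alpha,\gamma)\le d_\kappa(\alpha,\beta)+d_\kappa(\beta,\gamma),
 \qquad
 d_\kappa(\alpha,\beta)\le d_\kappa(\alpha,\gamma)+d_\kappa(\beta,\gamma).
\end{equation}

\begin{lemma}\label{unbounded}
If $X,Y\subset\kappa$ are unbounded and $m<\w$, then there are
$\alpha\in X$ and $\beta\in Y$ with $\alpha<\beta$ and
$d_\kappa(\alpha,\beta)\ge m$.
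\end{lemma}

\begin{proof}
Let $D_0$ be the set of limit points of $X$ below $\kappa$. Let
$D_{m+1}$ be the set of limit $\gamma<\kappa$ such that
$\otp(D_m\cap(\lambda,\gamma))>\mu$ for all $\lambda<\gamma$. These sets
are closed and unbounded. It suffices to show that if $\gamma\in D_m$ and
$\lambda<\gamma\le\beta$, then some $\alpha\in X\cap(\lambda,\gamma)$ has
$\rho_2(\alpha,\beta)\ge m$.

This is clear for $m=0$. For $\gamma\in D_{m+1}$, choose
$\gamma'\in D_m\cap(\lambda,\gamma)\setminus C_\beta$, and let
$\eta=\min(C_\beta\setminus\gamma')$. By induction there is an
$\alpha\in X\cap(\lambda,\gamma')$ above $\sup(C_\beta\cap\gamma')$ with
$\rho_2(\alpha,\eta)\ge m$. Then
$\rho_2(\alpha,\beta)=1+\rho_2(\alpha,\eta)\ge m+1$.
\end{proof}

For the rest of this section, assume that no cardinal $\le\cc$ is weakly
inaccessible and that $\square_\mu$ holds for all infinite cardinals
$\mu<\cc$. By a successor cardinal we mean an infinite one. Write
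$\chi_N(\kappa)=\sup(N\cap\kappa)$.

\begin{lemma}\label{gauge}
For each infinite cardinal $\lambda\le\cc$ there are functions
$e_N^\lambda:\lambda\to\w$ and finite sets
$R^\lambda(N,k)\subset N\cap(\lambda+1)$, defined for $k<\w$ and for those
$N\in\N$ with $\lambda\in N$, such that:
\begin{enumerate}
\item $\{\xi\in N\cap\lambda:e^\lambda_N(\xi)\le k\}$ is finite.
\item If $N\subset N'$, then $e^\lambda_N$ is bounded on
$\{\xi:e^\lambda_{N'}(\xi)\le k\}$.
\item Suppose that $R^\lambda(N,k)\cup R^\lambda(N',k)\subset N\cap N'$,
and that
\[
 d_\kappa(\chi_N(\kappa),\chi_{N'}(\kappa))>2k
\]
for every successor cardinal
$\kappa\in R^\lambda(N,k)\cap R^\lambda(N',k)$. Then every $\xi$ with
$e^\lambda_N(\xi)\le k$ and $e^\lambda_{N'}(\xi)\le k$ is in $N\cap N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\lambda$. Put $e^\w_N(\xi)=\xi$ and
$R^\w(N,k)=\emptyset$.

\medskip
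Suppose that $\lambda$ is singular, of cofinality $\kappa$. Let
$\langle\lambda_j:j<\kappa\rangle$ be an increasing sequence of infinite
cardinals cofinal in $\lambda$. For $\xi<\lambda$, let $j$ be least with
$\xi<\lambda_j$, and put
\[
 e^\lambda_N(\xi)=
 \begin{cases}
 \max\{e^\kappa_N(j),\,e^{\lambda_j}_N(\xi)\}&\text{if }j\in N,\\
 e^\kappa_N(j)&\text{if }j\notin N.
 \end{cases}
\]
Let $R^\lambda(N,k)$ be the union of $R^\kappa(N,k)$ and of the sets
$R^{\lambda_j}(N,k)$, for the finitely many $j\in N$ with
$e_N^\kappa(j)\le k$.

Item (1) holds because $\xi\in N$ implies $j\in N$. For (2), suppose
$e^\lambda_{N'}(\xi)\le k$. Then $e^\kappa_N(j)$ is bounded by induction.
If $j\in N$, then $j$ takes only finitely many values by (1) for $N'$, and
we use (2) for these $\lambda_j$. For (3), the hypothesis for $\kappa$
gives $j\in N\cap N'$, and then the hypothesis for $\lambda_j$ gives
$\xi\in N\cap N'$.

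\medskip
Now suppose that $\lambda=\mu^+$. Write $d=d_\lambda$,
$\chi=\chi_N(\lambda)$ and $\chi'=\chi_{N'}(\lambda)$. If $\xi\ge\chi$,
put $e^\lambda_N(\xi)=d(\chi,\xi)$. If $\xi<\chi$, let
$\beta=\min(N\cap\lambda\setminus\xi)$, and let $e_N^\lambda(\xi)$ be the
largest of the following numbers:
\begin{itemize}
\item the position of $\beta$ in $N$,
\item $d(\xi,\beta)$,
\item $e^\mu_N(\eta)$, for each entry $\eta$ of $\rho_0(\xi,\beta)$.
\end{itemize}
Let $R^\lambda(N,k)$ consist of $\lambda$, the members of $R^\mu(N,k)$,
and the ordinals below $\lambda$ that have position at most $k$ in $N$.
Item (1) is clear.

For (2), suppose $e^\lambda_{N'}(\xi)\le k$. If $\xi\ge\chi'$, then
$d(\chi,\xi)\le d(\chi,\chi')+k$ by \eqref{triangle}. Otherwise
$\beta'=\min(N'\cap\lambda\setminus\xi)$ takes only finitely many values,
so we may fix it. Note that $N$ is disjoint from $[\xi,\beta')$.

If $\beta'\ge\chi$, then $\chi\le\xi\le\beta'$, and so
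$d(\chi,\xi)\le d(\chi,\beta')+k$. If $\beta'<\chi$, then
$\beta=\min(N\cap\lambda\setminus\beta')$ is fixed too, and
$d(\xi,\beta)\le k+d(\beta',\beta)$. By Lemma \ref{coherence}, each entry
of $\rho_0(\xi,\beta)$ either is an entry of $\rho_0(\xi,\beta')$ or lies
in a fixed finite set. So $e_N^\mu$ is bounded on these entries, by (2)
for $\mu$.

For (3), let $\xi$ be as stated. If $\xi\ge\chi$ and $\xi\ge\chi'$, then
\eqref{triangle} gives $d(\chi,\chi')\le2k$, contrary to assumption. So,
by symmetry, we may suppose $\xi<\chi$. Then
$\beta\in R^\lambda(N,k)\subset N'$. Hence $\xi<\chi'$ and
$\beta'\le\beta$. In the same way $\beta\le\beta'$. By (3) for $\mu$, all
entries of $\rho_0(\xi,\beta)$ are in $N\cap N'$. Since they and $\beta$
determine $\xi$, we have $\xi\in N\cap N'$.
\end{proof}

\begin{proposition}\label{G}
If no cardinal $\le\cc$ is weakly inaccessible, and $\square_\mu$ holds
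for all infinite cardinals $\mu<\cc$, then $\mathbf G$ holds.
\end{proposition}

\begin{proof}
Let $e_N=e_N^\cc$. Then (G1) is item (2) of Lemma \ref{gauge}. For (G2),
use the pressing down lemma to arrange that $R^\cc(N,k)$ has a constant
value $R$ on $Z$ and a constant value $R'$ on $Z'$. We may also assume
that all members of $Z\cup Z'$ include $R\cup R'$.

Let $\kappa_1<\dots<\kappa_r$ be the successor cardinals in $R\cap R'$.
The tuples $(\chi_N(\kappa_1),\dots,\chi_N(\kappa_r))$, for $N\in Z$, are
cofinal in $\kappa_1\times\dots\times\kappa_r$. The same is true for $Z'$.
By item (3), it is enough to show that any two cofinal subsets $X,X'$ of
this product contain tuples $u,u'$ with $d_{\kappa_i}(u_i,u'_i)>2k$ for
all $i$.

We use induction on $r$, the case $r=0$ being trivial. Let $X_0$ be the
set of $u\in\prod_{i<r}\kappa_i$ for which $\{\alpha:(u,\alpha)\in X\}$ is
unbounded in $\kappa_r$. Since $|\prod_{i<r}\kappa_i|<\kappa_r$, the
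bounded sections of $X$ have a common bound. So $X_0$ is cofinal. Define
$X_0'$ likewise. Choose $u\in X_0$ and $u'\in X_0'$ by the induction
hypothesis, and apply Lemma \ref{unbounded} to their sections.
\end{proof}

\section{on $\mathbf B$}

A coloring has $\aleph_1$ countable initial parts. The next principle
provides a way of locating all of them at once.

\begin{quotation}
\textbf{$\mathbf B$ is the statement:} There is a set $\mathbb S$ of
countable sequences of ordinals less than $\cc$ such that:
\begin{enumerate}
\item[(B1)] for each countable $a\subset\cc$ and each $\Delta<\w_1$, only
countably many members of $\mathbb S$ have length $\Delta$ and range
included in $a$;
\item[(B2)] for each $Y\subset\cc$ of size at most $\aleph_1$, there is a
$b:\w_1\to\cc$, all of whose proper initial segments are in $\mathbb S$,
with $Y\subset\Hull(\ran b\cup\w_1)$.
\end{enumerate}
\end{quotation}

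We use Jensen's covering theorem (see \cite{Devlin}). It says that if
$0^\#$ does not exist, then every uncountable set of ordinals is included
in a constructible set of the same cardinality. It follows that
$(\mu^+)^L=\mu^+$ for every singular cardinal $\mu$. We also use his
theorem that $\square_\mu$ holds in $L$ for every infinite cardinal $\mu$
of $L$ \cite{Jensen}.

The hard case below combines three familiar arguments: Silver's pressing
down argument for singular cardinals, the condensation argument that gives
Kurepa trees in $L$, and the proof that squares make scales good.

\begin{proposition}\label{B}
If CH holds, or if $0^\#$ does not exist, then $\mathbf B$ holds.
\end{proposition}

\begin{proof}
Suppose first that $[\cc]^{\aleph_1}$ has a cofinal subfamily of size at
most $\cc$. Take the $<^*$-least enumeration $\langle Y_p:p<\cc\rangle$ of
such a family. Then $Y_p\subset\Hull(\{p\}\cup\w_1)$, so we can let
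$\mathbb S$ be the set of constant sequences.

This applies under CH. It also applies if $0^\#$ does not exist and
$\cf\cc>\w_1$, for then every set in $[\cc]^{\aleph_1}$ is covered by a
member of $L_\cc$ of size $\aleph_1$. So we may assume that $0^\#$ does
not exist and that $\cf\cc=\w_1<\cc$.

Let $\langle c_\nu:\nu<\w_1\rangle$ be a continuous increasing sequence of
cardinals cofinal in $\cc$, each uncountable and of countable cofinality.
Choose a constructible $E\subset\cc$ of size $\aleph_1$ that contains all
the $c_\nu$. For a constructible $Y\subset\cc$ of size at most $\aleph_1$,
let $X_\nu(Y)$ be the Skolem hull of $c_\nu\cup\{E,Y\}$ in $L_{\cc^{++}}$.

We have $E\subset X_\nu(Y)$. So every $c_{\nu'}$ belongs to $X_\nu(Y)$, as
does the $<_L$-least $\square_{c_{\nu'}}$-sequence of $L$. It follows that
\[
 h_Y(\nu)=X_\nu(Y)\cap c_\nu^+
\]
is an ordinal between $c_\nu$ and $c_\nu^+$. For limit $\Delta$ we have
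$X_\Delta(Y)=\bigcup_{\nu<\Delta}X_\nu(Y)$. Let $\mathbb S$ consist of the
proper initial segments of the sequences $\langle p\rangle^\frown h_Y$,
where $p<\cc$.

\begin{claim}
$\mathbb S$ satisfies (B2).
\end{claim}

Proof of Claim 4: By covering, we may assume $Y\in L$. The set
$Y\cap c_\nu$ is in $X_\nu(Y)\cap L_{c_\nu^+}$, and hence is in
$L_{h_Y(\nu)}$. So it is the image of some $\xi_\nu<c_\nu$ under the
$<_L$-least surjection from $c_\nu=|h_Y(\nu)|$ onto $L_{h_Y(\nu)}$.

By pressing down, there is an unbounded $J\subset\w_1$ for which
$\{\xi_\nu:\nu\in J\}$ is bounded in $\cc$. Cover this set by some
$Y'\in L_\cc$ of size $\aleph_1$, and let $p<\cc$ be the index of $Y'$ in
$<_L$. The hull of $\{p\}\cup\ran h_Y\cup\w_1$ includes $Y'$. It therefore
contains, and so includes, $Y\cap c_\nu$ for each $\nu\in J$.

\begin{claim}
For countable $a$ and $\Delta<\w_1$, only countably many of the sequences
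$h_Y\res\Delta$ have range included in $a$. Hence $\mathbb S$ satisfies
(B1).
\end{claim}

Proof of Claim 5: We use induction on $\Delta$. Only a limit $\Delta$
needs an argument. Put $\kappa=c_\Delta$. Given $Y$, let
$\eta=h_Y(\Delta)$, let $L_\vartheta$ be the transitive collapse of
$X_\Delta(Y)$, and let $\bar E$ and $\bar Y$ be the images of $E$ and $Y$.
For $\nu<\Delta$, the ordinal $h_Y(\nu)$ is the intersection of $c_\nu^+$
with the hull of $c_\nu\cup\{\bar E,\bar Y\}$ in $L_\vartheta$. So it is
definable in $L_{\cc^{++}}$ from $c_\nu$ and the triple
$t=(\vartheta,\bar E,\bar Y)$.

The ordinal $\eta$ is the image of $\kappa^+$, so it is a cardinal in
$L_\vartheta$. It is not a cardinal in $L_{\vartheta+\w}$, because
$L_\vartheta$ is the hull of $\kappa\cup\{\bar E,\bar Y\}$. Thus
$\vartheta$ is the largest limit ordinal such that $\eta$ is a cardinal in
$L_\vartheta$. This has two consequences.
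\begin{itemize}
\item If $\eta<h_{Y'}(\Delta)$, then $\vartheta\in X_\Delta(Y')$, and so
$\vartheta<h_{Y'}(\Delta)$.
\item If $\eta=h_{Y'}(\Delta)$, then $Y$ and $Y'$ give the same
$\vartheta$. For all large $\nu<\Delta$, each of the two hulls of $c_\nu$
in $L_\vartheta$ contains the parameters of the other. So
$h_Y(\nu)=h_{Y'}(\nu)$ for all large $\nu<\Delta$.
\end{itemize}
By the second point and the induction hypothesis, each $\eta$ accounts for
only countably many of the sequences in the claim.

So if the claim fails, there are sets $Y_\xi$, $\xi<\w_1$, such that
$\ran(h_{Y_\xi}\res\Delta)\subset a$ and the ordinals
$\eta_\xi=h_{Y_\xi}(\Delta)$ are strictly increasing. Let $\vartheta_\xi$
and $t_\xi$ be the corresponding objects. Let $C$ be the term with index
$\sup_\xi\eta_\xi$ in the $<_L$-least $\square_\kappa$-sequence of $L$.
Its order type has cofinality $\w_1$, and so is less than $\kappa$. By the
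first point, after passing to a subsequence we can find limit points
$\zeta^-_\xi$ and $\zeta^+_\xi$ of $C$ with
\[
 \zeta_\xi^-<\eta_\xi<\vartheta_\xi<\zeta_\xi^+<\zeta^-_{\xi'}
 \qquad(\xi<\xi').
\]

Now choose $\nu<\Delta$ with $\otp C<c_\nu$ such that the following hold
for uncountably many $\xi$:
\begin{itemize}
\item $\zeta^-_\xi\in X_\nu(Y_\xi)$;
\item $t_\xi$ is the image of an ordinal below $c_\nu$ under the
$<_L$-least surjection from $\kappa$ onto $L_{\zeta_\xi^+}$.
\end{itemize}
Let $\xi<\xi'$ be two of these indices. By the coherence of the square
sequence, $X_\nu(Y_{\xi'})$ contains $C\cap\zeta^-_{\xi'}$. It also
includes this set, whose order type is less than $c_\nu$. So it contains
$\zeta^+_\xi$, hence $t_\xi$, and hence $h_{Y_\xi}(\nu)$. This means that
$h_{Y_\xi}(\nu)<h_{Y_{\xi'}}(\nu)$. We have found uncountably many
elements of $a$, which is a contradiction.
\end{proof}

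\section{On the failure of $\mathbf{LS}$}

\begin{theorem}\label{LS}
$\mathbf G$ and $\mathbf B$ together imply $\mathbf{LS}$.
\end{theorem}

\begin{proof}
Let $\N$ be as in \S2, and let $d=d_{\w_1}$. Then (L1) is part of
\eqref{triangle}.

For a coloring $g$ and $\gamma<\w_1$, let $g|\gamma$ be the restriction of
$g$ to the sequences whose entries are below $\gamma$. It belongs to
$H(\w_1)$, and so is definable from an ordinal less than $\cc$. By (B2),
there are a function $b_g:\w_1\to\cc$, with all proper initial segments in
$\mathbb S$, and a closed unbounded $C_g\subset\w_1$ such that
\begin{equation}\label{club}
 g|\gamma\in\Hull(b_g[\beta]\cup\beta)
 \qquad\text{whenever }\gamma<\beta\in C_g .
\end{equation}
For $N\in\N$ and $\gamma<\w_1$, let $\mathbb S(N,\gamma)$ be the set of
members of $\mathbb S$ that have length at most $\gamma$ and range
included in $N$. It is countable by (B1). Fix a one-to-one enumeration of
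it by natural numbers.

Let $g$ have length $\ell$, let $\sigma\in\Sigma$ have length at least
$\ell+3$, and let $N\in\N$. Put $\gamma=\sigma(\ell+2)$. Let
$\Delta=\Delta(g,\sigma,N)$ be the least $\nu<\gamma$ with
$b_g(\nu)\notin N$, or $\gamma$ if there is no such $\nu$. Let
$w(g,\sigma,N)$ be the largest of the following numbers:
\begin{enumerate}
\item $d(\sigma(0),\beta)$, where $\beta$ is the least element of $C_g$
above $\sigma(\ell+1)$;
\item the position of $g|\sigma(\ell)$ in $N$, if $g|\sigma(\ell)\in N$;
\item the index of $b_g\res\Delta$ in $\mathbb S(N,\gamma)$;
\item $e_N(b_g(\Delta))$, if $\Delta<\gamma$.
\end{enumerate}
Define
\[
 A(\sigma,N)=\{g:\ell(g)+3\le|\sigma|\ \text{ and }\
 w(g,\sigma,N)\le|\sigma|\}.
\]
The number $w(g,\sigma,N)$ depends on $\sigma$ only through
$\sigma\res(\ell+3)$. So (L2) holds.

\begin{claim}
(L3) holds.
\end{claim}

Proof of Claim 6: Fix $N\subset N'$, $\ell$, $\sigma$ and $m$. It is
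enough to bound $w(g,\sigma,N)$ for the colorings $g$ of length $\ell$
with $w(g,\sigma,N')\le m$. Number (1) does not depend on the model.
Number (2), when defined for $N$, is the position of one of the first
$m+1$ elements of $N'$.

The sequence $s'=b_g\res\Delta(g,\sigma,N')$ takes at most $m+1$ values,
so we may fix it. If $\ran s'\not\subset N$, then $s'$ determines numbers
(3) and (4) for $N$. If $\ran s'\subset N$, then
$\Delta(g,\sigma,N)=\Delta(g,\sigma,N')$. In this case $s'$ determines
(3), and (4) is bounded by (G1). This proves the claim.

\medskip
It remains to prove (L4). Let $k:F\times\N\to\w$. For each $f\in F$,
choose $m(f)\ge1$ and a stationary $Z_f\subset\N$ on which
$k(f,N)\le m(f)$. Put $Q_m=\{f\res m:m(f)\le m\}$.

Call $Q\subset\Sigma_m$ \emph{large} if there are uncountably many
$\alpha_0$ for which there are uncountably many $\alpha_1$ for which
\dots\ there are uncountably many $\alpha_{m-1}$ with
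$\langle\alpha_0,\dots,\alpha_{m-1}\rangle\in Q$. Some $Q_m$ is large.
Otherwise we could choose $f(0)<f(1)<\cdots$, avoiding a countable set at
each step, so that $f\res m\notin Q_m$ for all $m$. This is absurd for
$m=m(f)$. Fix $m$ with $Q_m$ large.

By Lemma \ref{unbounded} and the partition relation
$\w_1\to(\w_1,\w)^2$, every uncountable subset of $\w_1$ has an infinite
subset on which $d>2m$. Choose first entries from such a subset, then
second entries above all the first entries, and so on. We obtain
$\sigma^j\in Q_m$, $j<\w$, such that for $j<j'$ the pair
$\sigma^j,\sigma^{j'}$ satisfies (a) and (b) of Definition \ref{link}.

Choose $f_j\supset\sigma^j$ with $m(f_j)\le m$. By pressing down, there is
a stationary $Z_j\subset Z_{f_j}$ on which the first $m+1$ elements of $N$
form a constant list $u^j_0,\dots,u^j_m$. Say that $j<j'$ are \emph{in
conflict} if there are a coloring $g$ of some length $\ell\le m-3$ and
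indices $a,a'\le m$ with
\[
 u^j_a=g|\sigma^j(\ell),\qquad u^{j'}_{a'}=g|\sigma^{j'}(\ell),\qquad
 g(\sigma^j\res\ell)\ne g(\sigma^{j'}\res\ell).
\]

\begin{claim}
Some pair $j<j'$ is not in conflict.
\end{claim}

Proof of Claim 7: Suppose otherwise. By Ramsey's theorem there are three
indices, which we may call $0,1,2$, whose conflicts have witnesses
$g_{jj'}$ with the same $\ell$, the same $a$ and $a'$, and the same value
$\epsilon=g_{jj'}(\sigma^j\res\ell)$. The colorings $g_{01}$ and $g_{02}$
both extend $u^0_a$. The colorings $g_{02}$ and $g_{12}$ both extend
$u^2_{a'}$. The entries of $\sigma^1\res\ell$ are below $\sigma^0(\ell)$,
so this sequence is in the domain of both $u^0_a$ and $u^2_{a'}$. Hence
\[
 1-\epsilon=g_{01}(\sigma^1\res\ell)=g_{02}(\sigma^1\res\ell)
 =g_{12}(\sigma^1\res\ell)=\epsilon ,
\]
which is a contradiction.

\medskip
Fix such a pair, and write $\sigma=\sigma^j$, $\tau=\sigma^{j'}$, $Z=Z_j$
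and $Z'=Z_{j'}$. For $N\in\N$, let $\mathbb S^*(N)$ be the finite set of
sequences that have index at most $m$ in $\mathbb S(N,\gamma)$ for some
$\gamma\in\ran\sigma\cup\ran\tau$. We shrink $Z$ and $Z'$ three times,
keeping them stationary.

First, we make the set of lengths of the members of $\mathbb S^*(N)$
constant on each of $Z$ and $Z'$. This is possible because there are only
countably many candidates. Let $\Lambda$ be the union of the two constant
values. Second, by pressing down, we make the finite set
\[
 \{s(\nu):s\in\mathbb S^*(N),\ \nu\in\Lambda,\ \nu<|s|\}\subset N
\]
constant on each of $Z$ and $Z'$, where $|s|$ is the length of $s$. Third,
we arrange that every member of $Z\cup Z'$ includes both of these constant
sets and includes $\tau(m-1)$.

Now apply (G2), with $m$ in place of $k$, to obtain $N\in Z$ and
$N'\in Z'$. We have $k(f_j,N)\le m$ and $k(f_{j'},N')\le m$. So the next
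claim completes the proof of the theorem.

\begin{claim}
$\{(\sigma,N),(\tau,N')\}$ is a link.
\end{claim}

Proof of Claim 8: Only (c) remains to be checked. Let
$g\in A(\sigma,N)\cap A(\tau,N')$ have length $\ell$. Put
$\Delta=\Delta(g,\sigma,N)$ and $\Delta'=\Delta(g,\tau,N')$. By (3),
$b_g\res\Delta\in\mathbb S^*(N)$ and $b_g\res\Delta'\in\mathbb S^*(N')$.
In particular $\Delta,\Delta'\in\Lambda$.

We show that $\min(\Delta,\Delta')\ge\sigma(\ell+2)$. Suppose not.
\begin{itemize}
\item If $\Delta=\Delta'$, then $b_g(\Delta)\notin N$. But (4) holds for
both models, so the choice of $N$ and $N'$ gives $b_g(\Delta)\in N$.
\item If $\Delta<\Delta'$, then again $b_g(\Delta)\notin N$. But
$b_g(\Delta)$ is the value of $b_g\res\Delta'\in\mathbb S^*(N')$ at
$\Delta\in\Lambda$, and we arranged that all such values are in $N$.
\item If $\Delta'<\Delta$, the same argument applies with $N$ and $N'$
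interchanged.
\end{itemize}
Each case is contradictory. Hence $b_g[\sigma(\ell+2)]\subset N\cap N'$.

Next, $C_g$ meets the interval $(\sigma(\ell+1),\tau(\ell+1)]$. Otherwise
the ordinal $\beta$ in (1) is the same for $\sigma$ and for $\tau$. Then
(L1) gives $d(\sigma(0),\tau(0))\le2m$, contrary to (b).

Let $\beta$ be a point of $C_g$ in this interval. By (a),
$\sigma(\ell)<\tau(\ell)<\beta<\sigma(\ell+2)$. So
$b_g[\beta]\cup\beta\subset N\cap N'$, and \eqref{club} shows that
$g|\sigma(\ell)$ and $g|\tau(\ell)$ are in $N\cap N'$. By (2), the first
is some $u^j_a$ and the second is some $u^{j'}_{a'}$. Since $j$ and $j'$
are not in conflict, $g(\sigma\res\ell)=g(\tau\res\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CH}]
Under CH, the hypothesis of Proposition \ref{G} asks only for
$\square_\w$, which is trivial. So $\mathbf G$ holds. Proposition \ref{B}
gives $\mathbf B$. Now apply Theorems \ref{LS} and \ref{manifold}.
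\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that no cardinal $\le\cc$ is weakly inaccessible or Mahlo in $L$.
Then $0^\#$ does not exist, since otherwise $\w_1$ would be Mahlo in $L$.
So $\mathbf B$ holds, by Proposition \ref{B}.

Let $\mu<\cc$ be an uncountable cardinal. If $\mu$ is regular, then
$\square_\mu$ holds by Jensen's theorem that its failure makes $\mu^+$
Mahlo in $L$ \cite{Jensen}. If $\mu$ is singular, then
$(\mu^+)^L=\mu^+$, and a $\square_\mu$-sequence of $L$ is one in $V$. So
$\mathbf G$ holds, by Proposition \ref{G}.

By Theorems \ref{LS} and \ref{manifold}, for each $n\ge3$ there is a
connected normal smooth $n$-manifold that is not collectionwise normal.
This proves the first assertion. The second follows because a weakly
inaccessible cardinal is inaccessible in $L$.
\end{proof}

The consistency strength of ``every normal manifold is collectionwise
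normal'' therefore lies between an inaccessible cardinal and a weakly
compact cardinal. We have not determined it exactly. Our construction uses
general position for rays, and so it does not decide the corresponding
question for surfaces alone.

\end{document}
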